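\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\lest}{\leq_{\mathrm{st}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of the stochastic bounds in time-varying queues with dependent service and patience times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a single server fed by Poisson arrivals of rate $\lambda(t)\leq\lambda_h$. Each customer has a service time and a patience time, possibly dependent, and balks when the workload exceeds the patience time. The main theorems of Bodas and Jacobovic state that two kinds of workload functionals over the first busy period are stochastically dominated by their counterparts under the constant rate $\lambda_h$. We give a one-page proof which treats both kinds together and allows any non-negative Borel cost function. It removes the surplus customers one at a time, and rests on the fact that the workload has no downward jumps. The original statements need a correction, since both can fail when the dominating queue may never empty. We prove them whenever an endless busy period of that queue has infinite cost, which covers every stable dominating queue and every nonzero nondecreasing cost function. We also show that this condition is necessary, unless the cost vanishes identically.
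\end{abstract}

\section{Introduction}\label{sec: intro}
Customers who see a long wait ahead of them often leave. Additional demand therefore acts on a queue in two opposite ways: it brings work, and this work deters later customers. It is thus not obvious that a queue with fluctuating demand is cheaper to run than one which always faces the peak demand. Bodas and Jacobovic \cite{BJ} studied this question in the following model.

\begin{definition}\label{def: queue}
Let $x\geq0$, let $\lambda:[0,\infty)\to[0,\infty)$ be a bounded Borel function, and let $\Psi$ be a distribution on $(0,\infty)\times(0,\infty]$. The {\normalfont $\text{M}_t/\text{G}(\Psi)/1+\text{H}(\Psi)$} queue is the first-come, first-served queue whose right-continuous workload process $W_\lambda(\cdot;x)$ evolves by these rules:
\begin{enumerate}
\item It starts at $x$ and decreases at unit rate while it is positive.
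\item Arrivals form a Poisson process of rate $\lambda(\cdot)$. The $i$'th customer carries a service time $S_i$ and a patience time $Y_i$. The pairs $(S_i,Y_i)$ are iid with law $\Psi$, independently of the arrivals.
\item If the $i$'th customer arrives at time $t$ and $Y_i\geq W_\lambda(t-;x)$, then the customer joins and the workload jumps by $S_i$. Otherwise the customer balks.
\end{enumerate}
\end{definition}
Throughout, $\Psi$ and $\lambda_h\in(0,\infty)$ are arbitrary but fixed. A \emph{rate function} is a Borel function $\lambda:[0,\infty)\to[0,\lambda_h]$, and the queue with the constant rate $\lambda_h$ is called the \emph{homogeneous queue}. For $[0,\infty]$-valued random variables, $X\lest Z$ means that $\PP\{X\leq s\}\geq\PP\{Z\leq s\}$ for all $s\in[0,\infty)$.

\subsection{Description of the problem}
Let $\tau_\lambda(x)\equiv\inf\{t\geq0;W_\lambda(t;x)=0\}\in[0,\infty]$, and let $N^*_\lambda(\cdot)$ count the customers who join. For a Borel function $g:[0,\infty)\to[0,\infty)$, the holding cost and the joining cost of the first busy period are
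\begin{align*}
A_\lambda(g;x)&\equiv\int_0^{\tau_\lambda(x)}g\circ W_\lambda(t;x)\,{\rm d}t\,,\\
A^*_\lambda(g;x)&\equiv\int_0^{\tau_\lambda(x)}g\circ W_\lambda(t-;x)\,{\rm d}N^*_\lambda(t)\,.
\end{align*}
Theorems 1 and 2 of \cite{BJ} assert that
\begin{equation}\label{eq: BJ}
A_\lambda(g;x)\lest A_{\lambda_h}(g;x)\qquad\text{and}\qquad A^*_\lambda(g;x)\lest A^*_{\lambda_h}(g;x)
\end{equation}
for every $x>0$, rate function $\lambda(\cdot)$ and lower semi-continuous $g(\cdot)$. The difficulty is that thinning the arrivals does not order the workloads, because a customer who balks in the homogeneous queue may join the thinned one.

Our aim is a simple proof of \eqref{eq: BJ}. It has to be said first that \eqref{eq: BJ} is false in the stated generality. An overloaded queue may escape to infinity without visiting the levels at which cost is incurred.

\begin{example}\label{ex: overload}\normalfont
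Take $S_i\equiv1$, $Y_i\equiv\infty$, $x=2$, $\lambda_h=2$, $\lambda(\cdot)\equiv\frac12$ and $g(w)\equiv\max\{1-w,0\}$. Until it empties, the homogeneous queue has the workload $X(t)\equiv2-t+N(t)$, where $N(\cdot)$ is a Poisson process of rate $2$. Since $\EE e^{t-N(t)}=e^{t(2/e-1)}\leq1$, the process $e^{-X(\cdot)}$ is a positive supermartingale. By the maximal inequality, $\PP\{\inf_tX(t)\leq1\}\leq e^{-1}$, and so
\[
\PP\{A_{\lambda_h}(g;2)>0\}\leq e^{-1}\,,\qquad\PP\{A^*_{\lambda_h}(g;2)>0\}\leq e^{-1}\,.
\]
The queue with rate $\frac12$ empties a.s., so it passes through the level $1$. With probability $1-e^{-1/2}$, a customer arrives less than one time unit after the first passage. Hence
\[
\PP\{A_\lambda(g;2)>0\}=1\,,\qquad\PP\{A^*_\lambda(g;2)>0\}\geq1-e^{-1/2}>e^{-1}\,,
\]
and both relations in \eqref{eq: BJ} fail.
\end{example}

\subsection{The main results}
To handle both functionals at once, fix Borel functions $g,g^*:[0,\infty)\to[0,\infty)$ and define the \emph{cost}
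\[
C_\lambda(x)\equiv A_\lambda(g;x)+A^*_\lambda(g^*;x)\,.
\]
Either functional is recovered by letting the other function be zero.

\begin{theorem}\label{thm: main}
For every $x>0$, rate function $\lambda(\cdot)$ and $s\in[0,\infty)$,
\begin{equation}\label{eq: main}
\PP\{C_{\lambda_h}(x)\leq s,\ \tau_{\lambda_h}(x)<\infty\}\leq\PP\{C_\lambda(x)\leq s\}\,.
\end{equation}
In particular, $C_\lambda(x)\lest C_{\lambda_h}(x)$ whenever
\begin{equation}\label{eq: condition}
\PP\{C_{\lambda_h}(x)<\infty,\ \tau_{\lambda_h}(x)=\infty\}=0\,.
\end{equation}
\end{theorem}

Thus, if the homogeneous queue empties a.s., then \eqref{eq: BJ} holds for every non-negative Borel $g(\cdot)$. The next proposition gives criteria in terms of the primitives.

\begin{proposition}\label{prop: criteria}
Under either of the following assumptions, \eqref{eq: condition} holds for both $A_{\lambda_h}(g;x)$ and $A^*_{\lambda_h}(g;x)$, and hence \eqref{eq: BJ} holds, for every $x>0$ and rate function $\lambda(\cdot)$:
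\begin{enumerate}
\item $\lambda_h\EE\big[S_1\mathbf{1}_{\{Y_1\geq y\}}\big]<1$ for some $y\in[0,\infty)$.
\item $\liminf_{w\to\infty}g(w)>0$.
\end{enumerate}
\end{proposition}

The second criterion involves no stability assumption. It yields \eqref{eq: BJ} for every nondecreasing $g(\cdot)$, the case $g\equiv0$ being trivial. This includes $g\equiv1$ and $g(w)\equiv w$, on which the applications in \cite{BJ} are based. Finally, Theorem \ref{thm: main} misses no cost for which the dominance is valid, apart from the zero cost.

\begin{theorem}\label{thm: sharp}
The following statements are equivalent:
\begin{enumerate}
\item $C_\lambda(x)\lest C_{\lambda_h}(x)$ for every $x>0$ and rate function $\lambda(\cdot)$.
\item Either \eqref{eq: condition} holds for every $x>0$, or $C_{\lambda_h}(x)=0$ a.s.\ for every $x>0$.
\end{enumerate}
\end{theorem}

\subsection{The idea behind the proof}
The proof in \cite{BJ} switches to the preemptive last-come, first-served discipline and truncates the waiting room. It then runs an induction on the size of the room, coupling sub-busy periods in which the rate function, the cost function and $\Psi$ are all randomly shifted. Returning to the original queue requires a second comparison, between rooms of different sizes, and several limiting arguments.

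We keep the discipline and the waiting room, and change one customer at a time. The time-varying queue is obtained from the homogeneous one by refusing some of the customers, and we introduce these refusals in chronological order. When the $n$'th customer is refused, no later customer has been refused yet, so the future is homogeneous with or without this refusal. It therefore suffices to compare \emph{two homogeneous queues with different initial workloads}. That is easy, since the higher one must pass through the starting level of the lower one before it can empty.

\subsection{Related literature}
\textbf{Queues with balking:} The stability of the homogeneous queue with independent service and patience times was studied by Baccelli, Boyer and Hebuterne \cite{BBH}, and its busy period by Boxma, Perry, Stadje and Zacks \cite{BPSZ}. The bounds \eqref{eq: BJ} are due to Bodas and Jacobovic \cite{BJ}, whose arXiv version we refer to throughout. The step of their proof which fails in Example \ref{ex: overload} is Lemma 1 with $\ell=\infty$. Erasing the periods in which the queue is long reproduces the queue with a finite room only if all these periods end. None of the results of \cite{BJ} is used here.
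\newline\newline
\textbf{Admission control:} The closest later work that we know of is by Jacobovic and Stiebel \cite{JS}. They show that admission control need not reduce the workload process in the stochastic order on path space. They also use a coupling to obtain a comparison over the initial busy period, and apply it to the stability of state-dependent queues. That comparison assumes that a customer's type (here, the patience time) is independent of the service time, whereas \eqref{eq: BJ} concerns an arbitrary $\Psi$.
\newline\newline
\textbf{Comparison of Markov processes:} Both ingredients of our proof are classical. Comparing two processes one transition at a time, with monotonicity required of only one of them, goes back at least to Daley \cite{Daley}. For versions with rewards see Van Dijk and Sladk\'y \cite{DS} and Koole \cite{Koole}, and for time-inhomogeneous processes see R\"uschendorf, Schnurr and Wolf \cite{RSW}. Splitting a busy period at a downward passage time is standard for the M/G/1 queue (see, e.g., Tak\'acs \cite{Takacs}), and discarding a part of the path whose cost is non-negative also appears in Lemmas 1 and 3 of \cite{BJ}. Our contribution is to notice that the comparison scheme needs no monotonicity of the workload process here, because the remaining cost of the busy period is monotone.

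\subsection{Structure of the work}
Section \ref{sec: main proof} contains the whole proof of Theorem \ref{thm: main}. Section \ref{sec: condition} deals with the condition \eqref{eq: condition} and proves Proposition \ref{prop: criteria} and Theorem \ref{thm: sharp}. Section \ref{sec: discussion} discusses the reach of the argument.

\section{Proof of Theorem \ref{thm: main}}\label{sec: main proof}
For $w\geq0$ and $r\in[-\infty,\infty)$, denote
\[
p(w,r)\equiv\PP\{C_{\lambda_h}(w)\leq r,\ \tau_{\lambda_h}(w)<\infty\}\,.
\]
This function is nondecreasing in $r$.

\subsubsection*{Step 1: $p(w,r)$ is nonincreasing in $w$}
Let $0\leq v<w$ and $\sigma\equiv\inf\{t\geq0;W_{\lambda_h}(t;w)\leq v\}\leq\tau_{\lambda_h}(w)$. There are no downward jumps, so $W_{\lambda_h}(\sigma;w)=v$ when $\sigma<\infty$. If the queue empties at a cost of at most $r$, then $\sigma<\infty$ and the cost incurred after $\sigma$ is at most $r$. The strong Markov property at $\sigma$ gives
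\[
p(w,r)\leq\PP\{\sigma<\infty\}\,p(v,r)\leq p(v,r)\,.
\]

\subsubsection*{Step 2: Refusing one more customer}
Let customers arrive at the epochs $T_1<T_2<\cdots$ of a Poisson process of rate $\lambda_h$, with pairs $(S_i,Y_i)$ as in Definition \ref{def: queue}. Let $U_1,U_2,\ldots$ be iid uniform on $(0,1)$ and independent of the rest. Call the $i$'th customer \emph{surplus} if $U_i>\lambda(T_i)/\lambda_h$.

For $n\in\{0,1,\ldots,\infty\}$, let $Q_n$ be the queue with initial workload $x$ which refuses the surplus customers among the first $n$ arrivals. All other customers join or balk by the usual rule. Then $Q_0$ is the homogeneous queue. By the thinning theorem \cite[Theorem 1]{LS}, the customers who are not surplus form a Poisson process of rate $\lambda(\cdot)$, so we may take $Q_\infty$ as the time-varying queue. Let $E_n$ be the event that the first busy period of $Q_n$ is finite and costs at most $s$. We claim that
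\begin{equation}\label{eq: one step}
\PP(E_{n-1})\leq\PP(E_n)\,,\qquad 1\leq n<\infty\,.
\end{equation}

The queues $Q_{n-1}$ and $Q_n$ coincide before $T_n$. Let $D$ be the event that they have not emptied before $T_n$, and that the $n$'th customer joins $Q_{n-1}$ but is refused by $Q_n$. It belongs to $\mathcal{F}_n\equiv\sigma(T_i,S_i,Y_i,U_i;i\leq n)$. Outside $D$, the two queues have the same first busy period. On $D$, let $w$ be their common workload just before $T_n$, and let $c\in[0,\infty]$ be the cost incurred before $T_n$. Neither queue refuses anyone after $T_n$, and the input after $T_n$ is a copy of the homogeneous input which is independent of $\mathcal{F}_n$. Hence, on $D$, Step 1 yields
\[
\PP(E_{n-1}\,|\,\mathcal{F}_n)=p\big(w+S_n,\,s-c-g^*(w)\big)\leq p(w,s-c)=\PP(E_n\,|\,\mathcal{F}_n)\,,
\]
which proves \eqref{eq: one step}.

\subsubsection*{Step 3: Conclusion}
Let $c_n$ be the part of $C_\lambda(x)$ incurred during $[0,T_n]$. On this interval $Q_n$ coincides with $Q_\infty$, so $E_n\subseteq\{c_n\leq s\}$. Since $T_n\uparrow\infty$, we have $c_n\uparrow C_\lambda(x)$. Therefore, by \eqref{eq: one step},
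\[
p(x,s)=\PP(E_0)\leq\PP(E_n)\leq\PP\{c_n\leq s\}\ \downarrow\ \PP\{C_\lambda(x)\leq s\}\quad\text{as }n\to\infty\,.
\]
This is \eqref{eq: main}. Under \eqref{eq: condition}, its left-hand side equals $\PP\{C_{\lambda_h}(x)\leq s\}$. $\blacksquare$

\section{Proofs of Proposition \ref{prop: criteria} and Theorem \ref{thm: sharp}}\label{sec: condition}
For a given $x>0$, write $W(\cdot)\equiv W_{\lambda_h}(\cdot;x)$, $\tau\equiv\tau_{\lambda_h}(x)$ and $C\equiv C_{\lambda_h}(x)$. Let $\mathcal{H}_n$ be the $\sigma$-field generated by the input of the homogeneous queue during $[0,n]$. We use L\'evy's upward theorem \cite[Theorem 14.2]{Williams}: if $Z$ is bounded and measurable with respect to $\sigma(\bigcup_n\mathcal{H}_n)$, then $\EE[Z\,|\,\mathcal{H}_n]\to Z$ a.s.

\begin{lemma}\label{lemma: escape}
Almost surely on $\{\tau=\infty\}$, $W(t)\to\infty$ as $t\to\infty$, and infinitely many customers join.
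\end{lemma}
\begin{proof}
The queue empties if nobody arrives during $(n,n+W(n)]$, so
\[
e^{-\lambda_hW(n)}\leq\PP\{\tau<\infty\,|\,\mathcal{H}_n\}\,.
\]
The right-hand side tends to zero a.s.\ on $\{\tau=\infty\}$. As $W(t)\geq W(\lfloor t\rfloor)-1$, the first claim follows. The second one follows because finitely many jumps leave the workload bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop: criteria}}
Suppose that the first assumption holds. By Lemma \ref{lemma: escape}, a.s.\ on $\{\tau=\infty\}$, all but finitely many of the customers who join have $Y_i\geq y$. On this event there is thus a finite random variable $K$ such that
\[
0\leq W(t)\leq K-t+\sum_{i:T_i\leq t}S_i\mathbf{1}_{\{Y_i\geq y\}}\,,\qquad\forall t\geq0\,.
\]
The right-hand side tends to $-\infty$ a.s.\ by the strong law of large numbers. Hence $\PP\{\tau=\infty\}=0$.

Under the second assumption, Lemma \ref{lemma: escape} shows that, a.s.\ on $\{\tau=\infty\}$, both $g\circ W(t)$ and $g\circ W(t-)$ are bounded away from zero for large $t$, and $N^*_{\lambda_h}(t)\to\infty$. So both functionals are infinite on that event.

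In either case \eqref{eq: condition} holds, and Theorem \ref{thm: main} gives \eqref{eq: BJ}. $\blacksquare$

\subsection{Proof of Theorem \ref{thm: sharp}}
Assume the second statement. If \eqref{eq: condition} holds for every $x>0$, apply Theorem \ref{thm: main}. If $C_{\lambda_h}(x)=0$ a.s.\ for every $x>0$, delete the requirement that the busy period be finite from the definitions of $p$ and $E_n$. Then $p(w,r)=\mathbf{1}_{\{r\geq0\}}$ does not depend on $w$. Steps 2 and 3 apply unchanged, and with $s=0$ they give $C_\lambda(x)=0$ a.s.

Conversely, assume the first statement, and suppose that $\PP\{C_{\lambda_h}(v)>0\}>0$ for some $v>0$. Denote $\phi(w)\equiv\EE e^{-C_{\lambda_h}(w)}$, so that $\phi(v)<1$. For $w>v$, take $\lambda\equiv\lambda_h\mathbf{1}_{(w-v,\infty)}$. Under this rate function, the workload descends from $w$ to $v$ with no arrivals, and then evolves as in the homogeneous queue. Hence
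\[
C_{\lambda_h}(v)\lest C_\lambda(w)\lest C_{\lambda_h}(w)\,,
\]
and so $\phi(w)\leq\phi(v)$ for all $w>v$.

Now fix $x>0$, and let $K_n$ be the part of $C$ incurred during $[0,n]$. By the Markov property,
\[
\EE\big[e^{-C}\,\big|\,\mathcal{H}_n\big]=e^{-K_n}\phi\big(W(n)\big)\qquad\text{on }\{\tau>n\}\,.
\]
Let $n\to\infty$. Since $K_n\uparrow C$, L\'evy's theorem and Lemma \ref{lemma: escape} give $e^{-C}\leq e^{-C}\phi(v)$ a.s.\ on $\{\tau=\infty\}$. As $\phi(v)<1$, we get $C=\infty$ a.s.\ on this event, which is \eqref{eq: condition}. $\blacksquare$

\section{Discussion and future research}\label{sec: discussion}

\subsection{State-dependent rates and other joining rules}
The comparison in Section \ref{sec: main proof} uses only one property of the surplus customers: the event that the $n$'th customer is surplus belongs to $\mathcal{F}_n$. Theorem \ref{thm: main} therefore holds, with the same proof, when $Q_\infty$ results from any admission policy that does not look at future customers. For instance, let $W(\cdot)$ and $L(\cdot)$ be the workload and the queue length of $Q_\infty$, and refuse the $n$'th customer when
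\[
U_n>\lambda\big(T_n,W(T_n-),L(T_n-)\big)/\lambda_h\,.
\]
This gives the bound for arrival rates $\lambda(t,w,\ell)\leq\lambda_h$ which depend on the state, a case raised in \cite[Section 6.2]{BJ} and considered for independent service and patience times in \cite{JS}.

Similarly, the proof of Theorem \ref{thm: main} allows any joining rule, common to both queues, which is a Borel function of $S_i$, $Y_i$ and the workload $w$ found on arrival. Two examples suggested in \cite[Section 6.7]{BJ} are the rule $Y_i\geq w+S_i$ and a finite workload capacity.

\subsection{Two time-varying rates}
Step 1 relies on the dominating rate being constant, and this assumption cannot be dropped. Conjecture 1 of \cite{BJ} proposes that $\lambda_1(\cdot)\leq\lambda_2(\cdot)$ implies $A_{\lambda_1}(g;x)\lest A_{\lambda_2}(g;x)$. The next example refutes this even for $g\equiv1$ and queues which empty a.s. Its mechanism, in which a refusal makes room for a large job, is one that Jacobovic and Stiebel \cite{JS} describe for the order on path space.

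\begin{example}\normalfont
Let $x=2$, $\lambda_1\equiv4\cdot\mathbf{1}_{(1,2)}$ and $\lambda_2\equiv4\cdot\mathbf{1}_{(0,2)}$. With equal probabilities, a customer is \emph{small}, with $(S_i,Y_i)=(1,2)$, or \emph{large}, with $(S_i,Y_i)=(4,1)$.

Under $\lambda_1$, if somebody arrives and the first customer is large, then that customer joins and $\tau_{\lambda_1}(2)\geq6$. Under $\lambda_2$, if a small customer arrives during $(0,1)$, then the first such customer joins and the workload stays above $1$ throughout $[0,2)$. In this case no large customer joins, the workload never exceeds $3$, and $\tau_{\lambda_2}(2)\leq5$. Consequently,
\[
\PP\{\tau_{\lambda_1}(2)>5\}\geq\tfrac12\left(1-e^{-4}\right)>e^{-2}\geq\PP\{\tau_{\lambda_2}(2)>5\}\,.
\]
\end{example}

\subsection{Multi-server queues}
With several servers, Steps 2 and 3 still reduce the problem to the effect of one additional customer on the remaining cost of the homogeneous queue. However, the state is then a vector, which need not pass through a given smaller state on its way to zero. We do not know for which $\Psi$ and which costs an analogue of Step 1 holds.

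\end{document}
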